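\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vphi}{\varphi}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfN}{\mathfrak{N}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\whR}{\widehat{\mathcal{R}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Repst}{\mathrm{Rep}^{\mathrm{st},r}_{\mathrm{tor}}(G)}
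\newcommand{\Max}{\mathrm{Max}^{r,\hat G}_{/\mfS_\infty}}

\title{Resolutions of torsion $(\vphi,\hat G)$-modules and torsion semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which torsion $(\vphi,\hat G)$-modules of height $r$ have a resolution by free ones. The criterion is one congruence for the Galois action, and the resolution can then be chosen of the same height. This classifies torsion semi-stable representations with Hodge--Tate weights in $[0,r]$ for every $r$, every $p$ and every base field $K$. For $r\ge1$, we show that Ozeki's abelian category of maximal objects is anti-equivalent to the category of these representations if and only if $\mu_p\not\subset K$ or $K$ has ramification index $p-1$. As an application, the mod $p^n$ \'etale cohomology in degree $i$ of a proper semi-stable scheme is torsion semi-stable with weights in $[-i,0]$.
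\end{abstract}

\tableofcontents

\section{Introduction}

T.~Liu's $(\vphi,\hat G)$-modules \cite{Li2} describe lattices in semi-stable representations with no bound on the weights or the ramification. This paper concerns their torsion counterpart. Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field, absolute ramification index $e$ and absolute Galois group $G$. For an integer $r\ge0$, let $\Repst$ be the category of quotients of two lattices in a semi-stable representation with Hodge--Tate weights in $[0,r]$.

Caruso and Liu \cite[Theorem 3.1.3]{CL2} showed that each object of $\Repst$ has the form $\hat T(\hat\mfM)$, where $\hat\mfM$ is a torsion $(\vphi,\hat G)$-module with a \emph{resolution of height $r$}. By this we mean an exact sequence
\[
0\to\hat\mfL'\to\hat\mfL\to\hat\mfM\to0
\]
with $\hat\mfL$ and $\hat\mfL'$ free $(\vphi,\hat G)$-modules of height $r$. Ozeki \cite[Theorems 1.1 and 1.2]{Oz1} proved that the representations arising from torsion $(\vphi,\hat G)$-modules form an abelian category, and that $\hat T$ is exact and fully faithful on an abelian category $\Max$ of maximal objects of height $r$. The essential image was not identified. We answer the following question, which refines one raised in \cite[\S5.7]{Oz1}.
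\begin{quotation}
Which torsion $(\vphi,\hat G)$-modules have a resolution, and when is $\Repst$ the essential image of $\Max$?
\end{quotation}

Let $\mft\in W(R)$ be the usual period with $\vphi(\mft)=E(u)\mft$ (see Section 2.1). Our first result holds for all $p$, $K$ and $r$.

\begin{theorem}\label{A}
For a torsion weak $(\vphi,\hat G)$-module $\hat\mfM$ of height $r$, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $\hat\mfM$ has a resolution of height $r$.
\item[$(2)$] $\hat\mfM$ is a quotient of a free $(\vphi,\hat G)$-module of some height.
\item[$(3)$] $g(x)-x\in\vphi(\mft)W(R)\otimes_{\vphi,\mfS}\mfM$ for all $g\in G$ and $x\in\mfM$.
\end{enumerate}
\end{theorem}

Condition (3) is often automatic, and we determine exactly when.

\begin{theorem}\label{B}
Fix $r\ge1$. The following are equivalent.
\begin{enumerate}
\item[$(1)$] $\mu_p\not\subset K$, or $e=p-1$.
\item[$(2)$] Every torsion $(\vphi,\hat G)$-module of height $r$ has a resolution of height $r$.
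\item[$(3)$] $\hat T$ induces an anti-equivalence between $\Max$ and $\Repst$.
\end{enumerate}
\end{theorem}

For the remaining fields it suffices to add condition (3) of Theorem \ref{A} as an axiom. Call a module satisfying it \emph{st-maximal} if it is the largest such module of height $r$ in its \'etale $\vphi$-module.

\begin{corollary}\label{C}
For every $K$ and $r$, the functor $\hat T$ is an anti-equivalence between st-maximal torsion $(\vphi,\hat G)$-modules of height $r$ and $\Repst$.
\end{corollary}

\begin{corollary}\label{D}
Let $\mathcal X$ be a proper semi-stable scheme over $\mathcal O_K$. For all $i\ge0$ and $n\ge1$, $H^i_{\text{\rm\'et}}(\mathcal X_{\bar K},\Z/p^n)$ is a quotient of two lattices in a semi-stable representation with Hodge--Tate weights in $[-i,0]$.
\end{corollary}

The model for Theorem \ref{A} is Raynaud's theorem that a finite flat group scheme is the kernel of an isogeny of $p$-divisible groups \cite[3.1.1]{BBM}. Without Galois action, resolutions of Kisin modules are given by \cite[Proposition 2.3.2]{Li1}. For $er<p-1$, Caruso \cite{Ca} proved abelianness and full faithfulness for torsion Breuil modules. Congruences like (3) are familiar for free modules \cite{GLS,Ga}, and the role of roots of unity for free weak modules was found in \cite{Oz2}. For projective $\mathcal X$ and $n=1$, Emerton and Gee \cite{EG1} proved the analogue of Corollary \ref{D} for $i=1$, and for irreducible subquotients in every degree.

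We expand Galois orbits in a ring of functions on $G/G_\infty$. This ring is modelled on the ring $A^{(2)}_{\rm st}$ of Du and Liu \cite{DL}, with $q$-divided powers as in \cite{BS}. The expansion is governed by one operator, as happens for Hodge--Tate crystals \cite{MW}. To build a resolution, we first resolve the monodromy operator modulo $u$. We then enforce Griffiths transversality by declaring the offending derivatives to be new basis vectors, and obtain the Galois action as the fixed point of a contraction.

Section 2 sets up the expansions. Section 3 shows that condition (3) is equivalent to their integrality. Resolutions are constructed in Section 4, and the results above are deduced in Section 5.

\medskip
\noindent{\bf Convention.} The cyclotomic character has Hodge--Tate weight $1$. Galois actions are continuous. Tensor products are over $\mfS$ unless another ring is evident.

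\section{Preliminaries}

\subsection{Notation}

Let $k$ be the residue field, $W=W(k)$ with Frobenius $\sigma$, and $K_0=W[1/p]$. Fix a uniformizer $\pi$ and compatible $p^n$-th roots $\pi_n$. Put $K_\infty=\bigcup K(\pi_n)$ and $G_\infty=\mathrm{Gal}(\bar K/K_\infty)$, and let $\chi$ be the cyclotomic character. Let $\mfS=W[\![u]\!]$ with $\vphi(u)=u^p$, let $\mfm=(p,u)$, and let $E$ be the Eisenstein polynomial of $\pi$, scaled so that $E(0)=p$.

Let $R=\varprojlim\mathcal O_{\bar K}/p$, with maximal ideal $\mfm_R$ and valuation $v$ such that $v(\underline\pi)=1$. Put $A=W(R)$. It is faithfully flat over $\mfS$ via $u=[\underline\pi]$. We write $\mfM_A=A\otimes\mfM$. Let $\theta$ be Fontaine's map, and let $\nu\colon A\to W(\bar k)$ be the projection with kernel $W(\mfm_R)$. Put $q=[\underline\varepsilon]$, where $\underline\varepsilon$ is a compatible system of primitive $p^n$-th roots of unity.

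Fix $\mft\in A\setminus pA$ with $\vphi(\mft)=E\mft$. Then $\nu(\mft)=0$, $v(\mft\bmod p)=e/(p-1)$, and
\begin{equation}\label{I1}
\vphi(\mft)A=(q-1)A=\{x\in A\mid\theta\vphi^m(x)=0\text{ for all }m\ge0\}
\end{equation}
by \cite[\S5.1]{Fo} and \cite[Lemma 3.2.2]{Li2}.

Define $c\colon G\to\Z_p$ by $g(u)=q^{c(g)}u$. Then $c(gg')=c(g)+\chi(g)c(g')$, and $c$ identifies $G/G_\infty$ with $\Z_p$. We use this identification for functions; $F(1)$ always denotes the value at the identity of $G$.

\subsection{Kisin modules with Galois action}

A \emph{Kisin module of height $r$} is a finite $\mfS$-module $\mfM$ with a semi-linear $\vphi$ such that $E^r$ kills the cokernel of $\vphi^*\mfM\to\mfM$. It is required to be either free, or \emph{torsion}, meaning killed by a power of $p$ and without $u$-torsion. The map $\vphi^*\mfM\to\mfM$ is injective.

A \emph{Kisin $G$-module} is a Kisin module with a semi-linear action of $G$ on $\mfM_A$ that commutes with $\vphi$ and such that $G_\infty$ fixes $\mfM$. Put $T_*(\mfM)=(W(\mathrm{Fr}R)\otimes\mfM)^{\vphi=1}$. We shall consider the condition
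\begin{equation}
(g-1)\mfM\subset\mft\,\mfM_A\quad\text{for all }g\in G.\tag{S}
\end{equation}

Liu's ring $\whR\subset A$ is stable under $\vphi$ and $G$, contains $\mfS$ and the $q^{c(g)}$, and satisfies $\theta(\whR)\subset K$. Put $I_+=\whR\cap W(\mfm_R)$. A \emph{weak $(\vphi,\hat G)$-module} is a Kisin module with a semi-linear action of $\hat G=\mathrm{Gal}(K_\infty(\mu_{p^\infty})/K)$ on $\hat\mfM=\whR\otimes_{\vphi}\mfM$ that commutes with $\vphi$ and such that $G_\infty$ fixes $\mfM$. It is a \emph{$(\vphi,\hat G)$-module} if the action on $\hat\mfM/I_+\hat\mfM$ is trivial.

Extending scalars to $A$ and untwisting by $\vphi^{-1}$ turns a weak $(\vphi,\hat G)$-module into a Kisin $G$-module. This functor is fully faithful since $\hat\mfM\subset A\otimes_\vphi\mfM$, and $\hat T(\hat\mfM)$ is the dual of $T_*(\mfM)$; see \cite[\S\S2.5, 3.4]{Oz1}. Condition (3) of Theorem \ref{A} becomes (S).

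\begin{theorem}[{\cite{Li2}, \cite[Theorem 1.1.11]{Ga}}]\label{free}
The functor $\hat T$ is an anti-equivalence between free $(\vphi,\hat G)$-modules of height $r$ and lattices in semi-stable representations with weights in $[0,r]$. A free Kisin $G$-module of height $r$ with $(g-1)\mfM\subset W(\mfm_R)\mfM_A$ for all $g$ comes from such a lattice, and hence from a free $(\vphi,\hat G)$-module.
\end{theorem}

Let $T$ be a finite torsion $\Z_p$-representation of $G$, and $M$ the covariant \'etale $\vphi$-module of $T|_{G_\infty}$. Then $G$ acts on $\tilde M=W(\mathrm{Fr}R)\otimes M=W(\mathrm{Fr}R)\otimes_{\Z_p}T$. A \emph{lattice} in $M$ is a finite $\mfS$-submodule $\mfM$ with $\mfM[1/u]=M$. The torsion Kisin $G$-modules with $T_*(\mfM)=T$ are the $\vphi$-stable lattices for which $\mfM_A\subset\tilde M$ is $G$-stable.

\subsection{A ring of functions}

Let $\sS$ be the shift $c\mapsto c+1$ on functions on $\Z_p$. For $a\in\{\mft,q-1\}$, let $\cC(a)$ be the set of continuous $F\colon\Z_p\to A$ whose $n$-th Mahler coefficient $(\sS-1)^nF|_{c=0}$ lies in $a^nA$ for every $n$. These sets are rings, and $\vphi(\cC(\mft))\subset\cC(q-1)\subset\cC(\mft)$. The function $y=q^c$ is a unit of $\cC(q-1)$.

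A continuous function also has a unique expansion in the functions $\binom cn_q=\prod_{i<n}(y-q^i)/(q^n-q^i)$, with coefficients $\prod_{i<n}(\sS-q^i)F|_{c=0}$; see \cite{Co}. When we express either of $(\sS-1)^n$ and $\prod_{i<n}(\sS-q^i)$ through the other family, the $j$-th coefficient is divisible by $(q-1)^{n-j}$. So either expansion may be used to define $\cC(a)$.

Hence the ring $\mathcal P$ of elements of $\cC(\mft)$ that are polynomial in $y$ over $\mathrm{Frac}\,A$ has the $A$-basis $b_n=\mft^n\binom cn_q$. It is stable under $\delta(F)=(\vphi(F)-F^p)/p$, because $\vphi(F)-F^p$ takes values in $pA$ and $\mft$ is regular on $A/p$. Put
\[
z=\frac{y-1}{E}\in A^\times b_1,\qquad
\beta_n=\prod_i\delta^i(z)^{n_i}\quad\Bigl(n=\sum_in_ip^i,\ 0\le n_i<p\Bigr).
\]
Then $\beta_n$ is a polynomial in $z$ of degree at most $n$ over the localization $\mfS_{(u)}$. Let $\bar\beta_n\in K_0[z]$ be its reduction modulo $u$.

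\begin{lemma}\label{basis}
The $\bar\beta_n$ form a basis of $W\langle z\rangle=\bigoplus Wz^n/n!$. For $n\ge1$ we have $\beta_n\in A^\times b_n+\sum_{1\le l<n}Ab_l$.
\end{lemma}

\begin{proof}
Modulo $u$ we have $\vphi(z)=((1+pz)^p-1)/p\in pW[z]$. So $W\langle z\rangle$ is stable under $\delta$ and contains the $\bar\beta_n$. If $F$ has degree $d=p^i$ and leading coefficient $\ell\in W^\times/d!$, then $\delta(F)$ has leading coefficient $(\sigma(\ell)p^{(p-1)d}-\ell^p)/p\in W^\times/(pd)!$. Thus $\bar\beta_n$ has leading coefficient in $W^\times/n!$, which proves the first claim.

The leading coefficient of $b_n$ in $z$ is a unit divided by $\prod_{i\le n}(q^i-1)/(q-1)$. So the coefficient of $b_n$ in $\beta_n\in\mathcal P$ has a unit image under $\nu$, and is a unit. Finally $\beta_n(1)=0$.
\end{proof}

Define
\[
\cB=\Bigl\{\sum s_n\beta_n\Bigm|s_n\in\mfS,\ s_n\to0\Bigr\},\qquad
\cB'=\Bigl\{\sum s_n\beta_n\Bigm|s_n\in E^n\mfS\Bigr\}.
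\]
The coefficients $s_n$ are unique by Lemma \ref{basis}. Since $A\cap\mathrm{Frac}\,\mfS=\mfS$, the sum $\bigoplus\mfS\beta_n$ is the $\delta$-ring $\mathcal P\cap(\mathrm{Frac}\,\mfS)[y]$. So its completion $\cB$ is a $\delta$-ring. It is local, as $\cB/\mfm\cB=k\langle z\rangle$.

By Lemma \ref{basis}, $\cB'=\cB\cap\cC(q-1)$. This subring contains $\vphi(\cB)$ and $y$. For $s\in\mfS$ it contains the function $s^\natural\colon g\mapsto g(s)$, which is $s(uy)$. Note also that $\eta=E^\natural/E$ lies in $1+u\cB$.

Define a linear form on $\cB$ by $\Theta[\sum s_n\beta_n]=\sum\bar\beta_n'(0)s_n$. Modulo $u$ it is the derivative in $z$ at $0$. Hence $\Theta[\cB']\subset E\mfS$, and modulo $u$
\begin{equation}\label{der}
\Theta[\vphi F]\equiv p\,\sigma(\Theta[F]),\qquad\Theta[yF]\equiv pF(1)+\Theta[F].
\end{equation}
Moreover, if $c(g)=1$, there is a unit $\epsilon\in W(\bar k)$ such that
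\begin{equation}\label{first}
\nu\bigl(\beta_n(g)/\mft\bigr)=\epsilon\,\bar\beta_n'(0)\qquad(n\ge1).
\end{equation}
Indeed, for a polynomial $F\in\mfS_{(u)}[y]$, the quotient $(F(g)-F(1))/z(g)$ specializes under $\nu$ to $\bar F'(0)$, and $z(g)\in A^\times\mft$.

\begin{lemma}\label{coprod}
$(1)$ For $F\in\cB$ there are unique $\partial_nF\in\cB$, tending to $0$, with
\[
F(gg')=\sum_n(\partial_nF)(g)\,g(\beta_n(g')).
\]
$(2)$ The $\mfS$-linear operator $\partial=\sum\bar\beta_n'(0)\partial_n$ satisfies $\partial^nF\to0$, and $F\mapsto(F(1),\partial F)$ is a bijection $\cB\to\mfS\oplus\cB$.

\noindent
$(3)$ Let $\int F$ be the preimage of $(0,F)$, and put $\gamma_n=\int^n1$. For a nilpotent matrix $N$ over $W$, the matrix $X=\sum\gamma_nN^n$ satisfies $X(gg')=X(g)\,g(X(g'))$.
\end{lemma}

\begin{proof}
(1) Consider the functions on $G\times G$ having the form of the right side. They form a complete ring, because $s^\natural\in\cB$ for $s\in\mfS$. This ring is topologically generated by two $\delta$-subrings, so it is stable under $\delta$. It contains
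\[
z(gg')=z(g)+y(g)\eta(g)\,g(z(g')),
\]
and therefore all $\beta_l(gg')$.

(2) From $y(gg')=y(g)\,g(y(g'))$ we get $\partial y^l=y^l\,\Theta[y^l]^\natural\equiv lp\,y^l$ modulo $u$. As $\cB/u\cB$ has no $p$-torsion, $\partial\equiv(1+pz)\,d/dz$ modulo $u$. So $\partial$ is $d/dz$ on $k\langle z\rangle$, and both claims follow by completeness.

(3) Extend $\Theta$ and $\partial$ to $A\hat\otimes\cB$ by linearity. By (1), $(g^*F)(g')=g^{-1}(F(gg'))$ defines an operator on this ring, and $(\partial F)(g)=g(\Theta[g^*F])$. Since $(gg')^*=g'^*g^*$, the operators $\partial$ and $g^*$ commute. Thus $Z=g^*X$ satisfies $\partial Z=ZN$, as $X$ does. Iterating $Z=Z(1)+(\int Z)N$ gives $Z=Z(1)X$, which is the claim.
\end{proof}

\subsection{Stratified modules}

Let $\mfM$ be a lattice in some $M$, or a finite free $\mfS$-module with a semi-linear $G$-action on $\mfM_A$. Write $o_m(g)=g(m)$ for the orbit of $m$.

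\begin{definition}
We call $\mfM$ \emph{stratified} if every orbit lies in $\cB\otimes\mfM$, that is, $o_m=\sum\beta_n\Theta_nm$ with $\Theta_nm\in\mfM$ tending to $0$. We then put $\Theta m=\sum\bar\beta_n'(0)\Theta_nm$.
\end{definition}

The expansion is unique, because $\mft$ is regular on $\mfM_A$. Since $o_{sm}=s^\natural o_m$, it suffices to test generators. In particular $u\mfM$ and $E^j\mfM$ ($j\in\Z$) are stratified with $\mfM$, and $\Theta$ acts $W$-linearly on $\mfM/u\mfM$. A stratified module satisfies (S) by Lemma \ref{basis}.

Comparing $o_m(gg')=g(o_m(g'))$ with Lemma \ref{coprod} gives $o_{\Theta_nm}=\partial_no_m$. Consequently $\Theta^nm\to0$ and
\begin{equation}\label{taylor}
o_m=m+\int o_{\Theta m}=\sum_{n\ge0}\gamma_n\Theta^nm.
\end{equation}

Orbits of elements of $\vphi^*\mfM$ lie in $\cB'\otimes\vphi^*\mfM$. So $\vphi^*\mfM$ is stratified, and $\nabla_n=E^{-n}\Theta_n$ and $\nabla=E^{-1}\Theta$ preserve it. From \eqref{der} we get, for $m\in\mfM$ and $f\in\vphi^*\mfM$,
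\begin{equation}\label{nabla}
\nabla(1\otimes m)\equiv1\otimes\Theta m\pmod u,\qquad
\nabla(uf)\equiv u(f+\nabla f)\pmod{u^2}.
\end{equation}

\section{Stratifications of torsion modules}

Fix $T$, $M$ and $\tilde M$ as in Section 2.2.

\subsection{Expansion of orbits}

The first step below is a H\"older estimate of the kind used in \cite{BR}.

\begin{proposition}\label{expand}
Let $\mfM_0\subset M$ be a lattice. For each $m\in M$ there is a constant $C$ such that $o_m=\sum\beta_n\Theta_nm$ with $\Theta_nm\in u^{-C}E^n\mfM_0$. Every lattice $\mfM$ lies in a smallest stratified lattice $\mfM^+$.
\end{proposition}

\begin{proof}
Choose generators $m_i$ of $M$ and write $m_i=\sum s_{il}\vphi(m_l)$ with $s_{il}\in\mfS[1/u]$. Then
\begin{equation}\label{frob}
o_{m_i}=\sum_ls_{il}^\natural\,\vphi(o_{m_l}).
\end{equation}

\emph{Step 1.} Let $\mathcal H(M)$ be the set of continuous functions $\Z_p\to\tilde M$ whose $n$-th Mahler coefficient lies in $u^{-C}(q-1)^n\mfM_{0,A}$ for some $C$ independent of $n$. It is a $\vphi$-stable $\cC(q-1)[1/u]$-module, independent of $\mfM_0$. We show that it contains the orbits, by induction on the exponent $p^d$ of $M$.

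Put $M'=p^{d-1}M$. The induction hypothesis for $M/M'$ lets us write $o_{m_i}=P_i+\xi_i$, where $P_i\in\mathcal H(M)$ and $\xi_i$ takes values in $\tilde M'$. By \eqref{frob},
\begin{equation}\label{xi}
\xi_i=F_i+\sum_ls_{il}^\natural\,\vphi(\xi_l),\qquad F_i\in\mathcal H(M').
\end{equation}
Extend $v$ to $\tilde M'$ using a basis of $M'$. Put $\kappa=pe/(p-1)$ and
\[
w_j=\inf_{i,c}\,v\bigl(\xi_i(c+p^j)-\xi_i(c)\bigr).
\]
In characteristic $p$ we have $\sS^{p^j}-1=(\sS-1)^{p^j}$. So the corresponding infimum for $F_i$ or $s_{il}^\natural$ is at least $p^j\kappa-C$. Equation \eqref{xi} now gives $w_j\ge\min(p^j\kappa,pw_j)-C$, after enlarging $C$. As $w_j\to\infty$ by continuity, $w_j\ge p^j\kappa-C$ for large $j$.

For $p^j\le n<p^{j+1}$, the $n$-th Mahler coefficient of $\xi_i$ has valuation at least $w_j$, and so at least $n\kappa/p-C$ when $n$ is large. Therefore $\vphi(\xi_i)\in\mathcal H(M')$, and then $\xi_i\in\mathcal H(M')$ by \eqref{xi}.

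\emph{Step 2.} By Step 1 and Lemma \ref{basis}, $o_m=\sum\beta_nx_n$ with $x_n\in u^{-C}E^n\mfM_{0,A}$. Both $o_m$ and $\beta_n$ satisfy $F(gg')=g(F(g'))$ for $g\in G_\infty$. Thus $x_n\in\tilde M^{G_\infty}=A^{G_\infty}[1/u]\otimes M$.

The ring $A^{G_\infty}$ is the completion of $W[u^{1/p^\infty}]$. It is the completed direct sum of the $\mfS_j$ for $j\ge0$, where $\mfS_j$ is the $\mfS$-span of the powers of $u$ whose exponent has denominator exactly $p^j$. Decompose $o_m=\sum_jo_m^{(j)}$ accordingly. For $j\ge1$, \eqref{frob} gives
\[
o_{m_i}^{(j)}=\sum_ls_{il}^\natural\,\vphi(o_{m_l}^{(j+1)}).
\]
Let $t_j$ be the supremum of the $t$ such that all coefficients of all $o^{(j)}_{m_i}$ lie in $u^t\mfS_j\otimes\mfM_0$. Then $t_j\to\infty$ and $t_j\ge pt_{j+1}-C'$ for a constant $C'\ge0$. Hence $t_j-C'\ge p^l(t_{j+l}-C')$ for all $l$, which forces $t_j=\infty$ for $j\ge1$. So $x_n\in M$, and the first assertion follows by faithful flatness.

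For the second, let $\mfM^+$ be the span of the $\Theta_nm$, with $m$ running through finitely many generators of $\mfM$. It is a lattice by the first assertion. It is stratified because $o_{\Theta_nm}=\partial_no_m$.
\end{proof}

\subsection{A first-order criterion}

\begin{proposition}\label{crit}
A lattice $\mfM\subset M$ is stratified if and only if it satisfies {\rm(S)}. If $e\le p-1$, it is enough that $(g-1)\mfM\subset W(\mfm_R)\mfM_A$ for all $g$.
\end{proposition}

\begin{proof}
Fix $g$ with $c(g)=1$. For $m\in\mfM$ put $x_m=(g-1)m/\mft\in\mfM^+_A$. We claim that $\mfM$ is stratified provided that
\begin{equation}\label{weak}
x_m\in\mfM_A+W(\mfm_R)\mfM_A^+\quad\text{for all }m\in\mfM.
\end{equation}
By \eqref{first}, $x_m\equiv\epsilon\,\Theta m$ modulo $W(\mfm_R)\mfM_A^+$. So \eqref{weak} shows that $\mfM+u\mfM^+$ is stable under $\Theta$. By \eqref{taylor} it is stratified, and so it equals $\mfM^+$. Nakayama's lemma gives $\mfM=\mfM^+$. As (S) implies \eqref{weak}, the first assertion follows.

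For the second, we induct on the exponent $p^d$ of $M$. Put $M'=p^{d-1}M$, $\mfL=\mfM\cap M'$ and $\mfL'=\mfM^+\cap M'$. The image of $\mfM$ in $M/M'$ is stratified by induction, so $\mfM^+=\mfM+\mfL'$. Write $x_m=x_1+x_2$ with $x_1\in\mfM_A$ and $x_2\in\mfL'_A$. Then $\mft x_2$ lies in $W(\mfm_R)\mfM_A\cap\tilde M'$. This intersection is $\mfm_R\mfL_A$, because $\mfM/\mfL$ has no $u$-torsion.

Choose a $k[\![u]\!]$-basis $(\ell_j)$ of $\mfL'$ such that $(u^{a_j}\ell_j)$ is a basis of $\mfL$. Since $e/(p-1)\le1$, the $j$-th coordinate of $x_2$ has valuation greater than $a_j-1$. It therefore lies in $\mfm_R$ whenever $a_j\ge1$. Thus $x_2\in\mfL_A+\mfm_R\mfL'_A$, and \eqref{weak} holds.
\end{proof}

\section{Construction of resolutions}

This section proves the following theorem.

\begin{theorem}\label{res}
Let $\mfN$ be a stratified torsion Kisin $G$-module of height $r$. Then there is a surjection $\mfF\to\mfN$ of Kisin $G$-modules, with $\mfF$ free, stratified and of height $r$.
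\end{theorem}

\subsection{Frames}

A \emph{pattern} consists of a finite set $I$, weights $h_i\ge0$ for $i\in I$, and elements $a_{ij}\in\mfS$, given for $h_i\ge1$, that vanish unless $h_j<h_i$. A \emph{frame} in a stratified module $\mfM$ is a family $(f_i)_{i\in I}$ in $\vphi^*\mfM$ with
\begin{equation}\label{frame}
\nabla f_i=\sum_ja_{ij}E^{h_i-1-h_j}f_j\qquad(h_i\ge1).
\end{equation}
Put $w_i=E^{-h_i}f_i$ and $\mfM\langle f\rangle=\vphi^*\mfM+\sum\mfS w_i\subset(\vphi^*\mfM)[1/E]$.

Let $J=u\mfm^s$ with $s\ge0$. A linear map $\lambda\colon\mfF\to\mfM$ of stratified modules is \emph{equivariant modulo $J$} if $\lambda(o_m)-o_{\lambda m}\in J\cB\otimes\mfM$ for all $m$; it suffices to test generators. In that case
\begin{equation}\label{gain}
\vphi^*\lambda\text{ commutes with all }\nabla_n\text{ and with }\nabla\text{ modulo }uJ\vphi^*\mfM,
\end{equation}
since $\vphi(J\cB)\subset uJ\cB'$. Also, these operators preserve $J\vphi^*\mfM$, since $J^\natural\subset J\cB'$.

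\begin{lemma}\label{compare}
$(1)$ The module $\mfM\langle f\rangle$ is stratified.

\noindent
$(2)$ Let $f$ be a frame in a free stratified module $\mfF$ which is a basis of $\vphi^*\mfF$, and let $f'$ be a frame in $\mfM$. Suppose that $\lambda\colon\mfF\to\mfM$ is equivariant modulo $J$, and that $\vphi^*\lambda(f_i)\equiv f_i'$ modulo $J\vphi^*\mfM$. Then the map $\lambda'\colon\mfF\langle f\rangle\to\mfM\langle f'\rangle$, $w_i\mapsto w_i'$, is equivariant modulo $EJ$.
\end{lemma}

\begin{proof}
Equation \eqref{frame} says that $\Theta f_i=E^{h_i}\sum a_{ij}w_j$. With \eqref{taylor} this gives
\begin{align*}
o_{w_i}&=\eta^{-h_i}\Bigl(w_i+\int\eta^{h_i}\sum_ja_{ij}^\natural\,o_{w_j}\Bigr)&&(h_i\ge1),\\
o_{w_i}&=w_i+\sum_{n\ge1}E^n\beta_n\nabla_nf_i&&(h_i=0).
\end{align*}
Assertion (1) follows by induction on $h_i$.

In (2), $\lambda'$ agrees with $\vphi^*\lambda$ on $\vphi^*\mfF$ modulo $J\mfM\langle f'\rangle$, because $f$ is a basis. By \eqref{gain}, $\lambda'(\nabla_nf_i)\equiv\nabla_nf_i'$ modulo $J$. The second formula then gives $\lambda'(o_{w_i})\equiv o_{w_i'}$ modulo $EJ$ when $h_i=0$. The first formula extends this to all $i$ by induction.
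\end{proof}

\subsection{Resolution modulo $u$}

Regard $\vphi^*\mfN$ as a submodule of $\mfN$. For $0\le s\le r$ put
\[
L_s=\mfN\cap E^{-s}\vphi^*\mfN,\qquad\bar L_s=L_s/uL_s.
\]
The $L_s$ are stratified, $L_0=\vphi^*\mfN$ and $L_r=\mfN$. The $\bar L_s$ have finite length. Inclusion and multiplication by $E$ induce maps $\iota\colon\bar L_{s-1}\to\bar L_s$ and $E\colon\bar L_s\to\bar L_{s-1}$ with $\iota E=E\iota=p$. Frobenius induces $\phi\colon\bar L_s\to\bar L_0$, which is bijective for $s=r$.

For $s\ge1$, the operator $x\mapsto E^{-s}\Theta(E^sx)$ maps $L_s$ into $L_{s-1}$. It maps $uL_s$ into $uL_{s-1}$, since $\Theta(uf)=u\,\Theta[y\,o_f]$ and $y\in\cB'$. Let $\sN\colon\bar L_s\to\bar L_{s-1}$ be the induced map. The definitions, the congruence $\eta\equiv1\pmod u$ and \eqref{nabla} give
\begin{equation}\label{rel}
\iota\sN=\Theta,\quad\sN\iota=\Theta,\quad\Theta|_{\bar L_0}=p\nabla,\quad
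\nabla E^s=E^{s-1}\sN,\quad\nabla\phi=\phi\Theta=\phi\sN,
\end{equation}
where the last two relations are on $\bar L_s$. Also $\Theta\vphi=p\vphi\Theta$ on $\bar L_r$.

\begin{lemma}\label{layers}
For $0\le s\le r$ there is a finite free $W$-module $D_s$ with two bases $(\be_i)$ and $(\bar v_i)$, weights $h_i\in\{0,s\}$, and linear maps $\rho_s\colon D_s\to\bar L_s$ and $N\colon D_s\to D_{s-1}$ $(s\ge1)$, with the following properties. Define a semi-linear $\vphi$ by $\vphi(\bar v_i)=p^{h_i}\be_i$. Then $\rho_r$ is surjective, and
\[
N\vphi=p\vphi N,\quad\rho_{s-1}N=\sN\rho_s,\quad\rho_s\vphi=\iota^s\phi\rho_s,\quad
\phi\rho_s(\bar v_i)=E^s\rho_s(\be_i)\ \text{ if }h_i=s.
\]
\end{lemma}

\begin{proof}
An \emph{$s$-module} will mean a $W$-module with a $\sigma$-linear $\vphi$ and a $\sigma^{-1}$-linear $\psi$ such that $\vphi\psi=\psi\vphi=p^s$. Let $C_s$ be the group of sequences $(d_m)_{m\ge0}$ in $\bar L_s$ with $\phi d_{m+1}=E^sd_m$. Let $W$ act on the $m$-th term through $\sigma^{-m}$. Then $C_s$ is an $s$-module under
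\[
\psi(d)=(d_1,d_2,\dots),\qquad\vphi(d)=(\iota^s\phi d_0,\,p^sd_0,\,p^sd_1,\dots).
\]
By \eqref{rel}, applying $\sN$ termwise gives a map $C_s\to C_{s-1}$ with $\sN\psi=\psi\sN$ and $\sN\vphi=p\vphi\sN$.

Put $Z_r=C_r\simeq\bar L_r$ and $Z_{s-1}=\sum_{m\ge0}\vphi^m\sN Z_s\subset C_{s-1}$. Each $Z_s$ is an $s$-module of finite length. For $s=0$ this holds because $C_0$ is an inverse limit of modules of bounded length. For $s\ge1$, suppose $p^n\mfN=0$. Then $\vphi^m(d)$ vanishes in all positions $\ge n$ when $m\ge n$, and the claim follows by descending induction on $s$.

Every $s$-module $Z$ that is finite over $W$ is a quotient of one with bases as in the statement. Indeed, let $x_1,\dots,x_t$ generate $Z$. Map $W^{2t}$ onto $Z$ by $\be_i\mapsto x_i$ and $\be_{t+i}\mapsto\vphi x_i$. Two surjections $W^{2t}\to Z$ differ by an automorphism, so there is a basis with $\bar v_i\mapsto\psi x_i$ and $\bar v_{t+i}\mapsto x_i$. Take $h_i=s$ and $h_{t+i}=0$, and let $\psi=p^s\vphi^{-1}$ on $W^{2t}$.

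Choose such a cover $D_0\to Z_0$. Given $D_{s-1}\to Z_{s-1}$, regard both as $s$-modules through $(p\vphi,\psi)$, and choose such a cover
\[
D_s\to Z_s\times_{Z_{s-1}}D_{s-1}.
\]
Let $N$ be the second projection, and let $\rho_s$ be the first followed by $d\mapsto d_0$. The first projection is onto $Z_s$, and the stated relations follow.
\end{proof}

Let $I_0$ index the basis $(\be_i)$ of $D^0=\bigoplus_sD_s$. Put $N=0$ on $D_0$ and $\bar\rho=\sum\iota^{r-s}\rho_s\colon D^0\to\mfN/u\mfN$. This map is surjective and commutes with $\vphi$. It satisfies $\bar\rho N=\Theta\bar\rho$. On $D_s$ with $s\ge1$ this follows from \eqref{rel}. On $D_0$ it holds because $\Theta\bar\rho\vphi=p\vphi\Theta\bar\rho$ and $\vphi$ is bijective there.

For $\be_i\in D_s$, choose $n_i\in L_{h_i}$ lifting $\rho_s(\be_i)$ if $h_i=s$, and lifting $\phi\rho_s(\bar v_i)$ if $h_i=0$. If $h_i\ge1$, write $N\be_i=\sum_ja_{ij}\be_j$ with $a_{ij}\in W$. Only indices with $h_j<h_i$ occur. Since $\rho_{s-1}N=\sN\rho_s$, there is a unique $n_{(i,1)}\in L_{h_i-1}$ with
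\[
E^{-h_i}\Theta(E^{h_i}n_i)=\sum_ja_{ij}n_j+u\,n_{(i,1)}.
\]
Add new indices $(i,l)$ of weight $h_i-l$, for $1\le l\le h_i$, and call the enlarged set $I$. For $l<h_i$ define $n_{(i,l+1)}=E^{l-h_i}\Theta(E^{h_i-l}n_{(i,l)})\in L_{h_i-l-1}$. Then the elements $f_j'=E^{h_j}n_j$ $(j\in I)$ form a frame in $\mfN$ for the pattern whose equations are
\begin{equation}\label{pattern}
\nabla f_i=\sum_{j\in I_0}a_{ij}E^{h_i-1-h_j}f_j+uf_{(i,1)},\qquad
\nabla f_{(i,l)}=f_{(i,l+1)}\quad(1\le l<h_i).
\end{equation}

\begin{lemma}\label{residual}
Put $D=\bigoplus_{j\in I}W\be_j$ and $\bar\rho(\be_j)=n_j\bmod u$. The nilpotent operator $N$ and the basis $(\bar v_j)$ extend from $D^0$ to $D$ so that, with $\vphi(\bar v_j)=p^{h_j}\be_j$,
\[
N\vphi=p\vphi N,\quad\bar\rho N=\Theta\bar\rho,\quad
\phi\bar\rho(\bar v_j)=f_j'\bmod uL_0,\quad N\bar v_{(i,l)}=\bar v_{(i,l+1)}\ (l<h_i).
\]
\end{lemma}

\begin{proof}
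These relations hold on $D^0$. Fix $i\in I_0$ with $h=h_i\ge1$, and abbreviate $(i,l)$ to $l$. As $\phi\bar\rho\colon D^0\to\bar L_0$ is onto, we can choose $\xi\in D^0$ with $\phi\bar\rho(\be_1+\xi)=f_1'\bmod u$. Let $d\in D^0$ be the solution of $d=p\vphi(d)+N^h\xi$. Put
\[
N\be_l=\be_{l+1}\ (l<h),\qquad N\be_h=p\vphi(d),\qquad\bar v_l=\be_l+N^{l-1}\xi.
\]
Then $N$ is nilpotent and the $\bar v_j$ form a basis. We have $N\bar v_l=\bar v_{l+1}$ for $l<h$ and $N\bar v_h=d$, which gives $N\vphi=p\vphi N$.

The difference $\Delta=\Theta\bar\rho-\bar\rho N$ vanishes on $D^0$ and on $\be_l$ for $l<h$. So $\phi\bar\rho(\bar v_l)=\nabla^{l-1}f_1'=f_l'$ modulo $u$, by \eqref{rel}. It follows that $\bar\rho$ commutes with $\vphi$, and hence $\Delta\vphi=p\vphi\Delta$. Finally
\[
\Delta\be_h=\Delta\vphi\bar v_h=p\vphi\Delta\bar v_h=p\vphi\Delta\be_h,
\]
so $\Delta\be_h=0$.
\end{proof}

\subsection{Proof of Theorem \ref{res}}

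Put $\mfF=\mfS\otimes_WD$, and define $\rho\colon\mfF\to\mfN$ by $\be_j\mapsto n_j$. It is surjective by Nakayama's lemma. Let $\mathfrak X$ be the set of stratifications of $\mfF$ for which $\Theta$ induces $N$ on $D$. We view its elements as cocycles $X\in M_I(\cB)$.

The set $\mathfrak X$ is nonempty by Lemma \ref{coprod}(3). By \eqref{taylor}, all its elements agree modulo $u$, and $\rho$ is equivariant modulo $u$ for each of them. It is complete for the filtration by the ideals $u\mfm^s$.

\emph{Step 1: a frame for each $X$.} For $i\in I_0$ choose $v_i\in\vphi^*\mfF$ lifting $1\otimes\bar v_i$, with $\vphi^*\rho(v_i)=f_i'$. This is possible by Lemma \ref{residual} and the surjectivity of $\rho$.

For $X\in\mathfrak X$, the operator $\nabla$ on $\vphi^*\mfF/u$ is $1\otimes N$, by \eqref{nabla}. Since $N\vphi=p\vphi N$, for $h_i\ge1$ we get
\[
\nabla v_i\equiv\sum_{j\in I_0}a_{ij}E^{h_i-1-h_j}v_j\pmod u.
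\]
So \eqref{pattern} extends the family $f_i=v_i$ $(i\in I_0)$ uniquely to a frame $f(X)$.

The following observation will be used three times. Let $f''$ be a frame in a stratified module $\mfM$. Let $\lambda\colon(\mfF,X)\to\mfM$ be equivariant modulo $J=u\mfm^s$, with $\vphi^*\lambda(v_i)=f_i''$ for $i\in I_0$. Then
\begin{equation}\label{close}
\vphi^*\lambda(f_j(X))\equiv f_j''\pmod{J\vphi^*\mfM}\qquad\text{for all }j\in I.
\end{equation}
For $j=(i,1)$ this follows from \eqref{gain} on dividing by $u$. The remaining cases follow on applying $\nabla$.

\emph{Step 2: making the frame a basis.} Apply \eqref{close} with $J=(u)$ to the identity map and to $\rho$. It shows that $f_{(i,1)}(X)\bmod u$ is independent of $X$, and differs from $1\otimes\bar v_{(i,1)}$ by an element of $\bar{\mathfrak K}=\ker(\vphi^*\rho\bmod u)$.

The module $\bar{\mathfrak K}$ is stable under the nilpotent operator $1\otimes N$, and $\ker\vphi^*\rho$ surjects onto it. Replacing $v_i$ by $v_i+u\kappa$ with $\kappa\in\ker\vphi^*\rho$ changes $f_{(i,1)}\bmod u$ by $(1+1\otimes N)\bar\kappa$, by \eqref{nabla}. Apart from $v_i$, the vector $f_{(i,1)}$ involves only the $v_j$ with $h_j<h_i$. So we may adjust the $v_i$, in order of increasing weight, to obtain $f_{(i,1)}\equiv1\otimes\bar v_{(i,1)}$. Then
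\[
f_j(X)\equiv1\otimes\bar v_j\pmod u\qquad(j\in I,\ X\in\mathfrak X).
\]
In particular $f(X)$ is a basis of $\vphi^*\mfF$. We fix the $v_i$ from now on.

\emph{Step 3: the contraction.} By Lemma \ref{compare}(1), $\mfF\langle f(X)\rangle$ is stratified, and it is free on the $w_j$. Transport its stratification to $\mfF$ by $w_j\mapsto\be_j$, and call the result $\Psi(X)$.

Modulo $u$, the inclusion $\vphi^*\mfF\subset\mfF\langle f(X)\rangle$ becomes the linearization of $\vphi\colon D\to D$. So the operator $N'$ induced on $D$ by $\Psi(X)$ satisfies $N'\vphi=p\vphi N=N\vphi$. Hence $N'=N$ and $\Psi(X)\in\mathfrak X$.

If $X\equiv X'$ modulo $u\mfm^s$, then \eqref{close} and Lemma \ref{compare}(2), applied to the identity, give $\Psi(X)\equiv\Psi(X')$ modulo $u\mfm^{s+1}$. Thus $\Psi$ has a fixed point $X$. For this $X$, the map
\[
\vphi^*\mfF\to\mfF,\qquad f_j(X)\mapsto E^{h_j}\be_j,
\]
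is $G$-equivariant. It makes $\mfF$ a stratified free Kisin $G$-module of height $r$.

\emph{Step 4: the map to $\mfN$.} We have $\mfN\langle f'\rangle=\mfN$. For $\lambda=\rho$, the map $\lambda'$ of Lemma \ref{compare} is $\rho$ again. So \eqref{close} and that lemma show that, if $\rho$ is equivariant modulo $u\mfm^s$, it is so modulo $u\mfm^{s+1}$. It is therefore equivariant. Now \eqref{close} holds for every $s$, so
\[
\vphi^*\rho(f_j)=f_j'=\rho(E^{h_j}\be_j).
\]
This says that $\rho$ commutes with $\vphi$.\qed

\begin{corollary}\label{lattices}
Let $\mfN$ be a torsion Kisin $G$-module of height $r$ satisfying {\rm(S)}. There is an exact sequence $0\to\mfL'\to\mfL\to\mfN\to0$ of Kisin $G$-modules in which $\mfL$ and $\mfL'$ come from free $(\vphi,\hat G)$-modules of height $r$. In particular $T_*(\mfN)=T_*(\mfL)/T_*(\mfL')$, and its dual lies in $\Repst$.
\end{corollary}

\begin{proof}
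By Proposition \ref{crit}, Theorem \ref{res} applies and gives $\mfL\to\mfN$. The kernel $\mfL'$ is free, since $\mfN$ has projective dimension at most one. It is stable under the $\Theta_n$, so it is stratified. As $\vphi^*\mfN\to\mfN$ is injective, $\mfL'/\vphi^*\mfL'$ embeds in $\mfL/\vphi^*\mfL$. So $\mfL'$ has height $r$. Now apply Theorem \ref{free} and the exactness of $T_*$.
\end{proof}

\section{Representations arising from torsion modules}

\subsection{Proof of Theorem \ref{A}}

Put $I^{[1]}=\whR\cap\vphi(\mft)A$. Let $p^s$ be the number of $p$-power roots of unity in $K_\infty$. Since $[K(\mu_p):K]$ is prime to $p$, we have $s=0$ exactly when $\mu_p\not\subset K$.

\begin{lemma}\label{modt}
$(1)$ For any weak $(\vphi,\hat G)$-module, $\mathrm{Gal}(\bar K/K(\pi_s))$ acts trivially on $\hat\mfM/I^{[1]}\hat\mfM$.

\noindent
$(2)$ Every free $(\vphi,\hat G)$-module satisfies {\rm(S)}.
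\end{lemma}

\begin{proof}
(1) As $\theta\vphi^m(\whR)\subset K$, equation \eqref{I1} shows that $G$ acts trivially on $\whR/I^{[1]}$. So the kernel of the action on $\hat\mfM/I^{[1]}\hat\mfM$ is a normal subgroup containing $G_\infty$. Choose $\gamma\in G_\infty$ with $\chi(\gamma)-1\in p^s\Z_p^\times$. Then $c(g\gamma g^{-1})=(1-\chi(\gamma))c(g)$ takes every value in $p^s\Z_p$. Hence the kernel contains $c^{-1}(p^s\Z_p)=\mathrm{Gal}(\bar K/K(\pi_s))$.

(2) Let $Y(g)$ be the matrix of $g$ on $\hat\mfM$, in a basis of $\mfM$. By (1), $g\mapsto\theta\vphi^m(Y(g))$ is a representation over $K$ with finite image. If $P$ is the matrix of $\vphi$ on $\mfM$, then $Y\,g(\vphi P)=\vphi(P)\vphi(Y)$. Each $\theta\vphi^{m+1}(P)$ is invertible over $K$, so these representations are conjugate for all $m$. As $Y(g)\equiv1$ modulo $W(\mfm_R)$, we have $\theta\vphi^m(Y(g))\to1$. So all of them are trivial, and \eqref{I1} gives (S).
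\end{proof}

In Theorem \ref{A}, (1) trivially implies (2). Lemma \ref{modt}(2) shows that (2) implies (3), since (S) passes to quotients. Corollary \ref{lattices} shows that (3) implies (1).\qed

\begin{proof}[Proof of Corollary \ref{C}]
By Corollary \ref{lattices}, a torsion Kisin $G$-module of height $r$ satisfying (S) is a quotient of free $(\vphi,\hat G)$-modules, and so is a $(\vphi,\hat G)$-module. By the same corollary, Lemma \ref{modt}(2) and \cite[Theorem 3.1.3]{CL2}, the representations $\hat T(\hat\mfM)$ obtained from these modules are exactly the objects of $\Repst$.

In a given $M$, the lattices of height $r$ are all contained in one lattice \cite[Corollary 3.2.6]{CL1}. Those satisfying (S) are closed under sums. So there is a largest one whenever there is any. A morphism $M\to M'$ coming from a map of $G$-representations sends it into the largest one of $M'$, since the sum of its image and the latter again has height $r$ and satisfies (S). This gives full faithfulness.
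\end{proof}

\subsection{Proof of Theorem \ref{B}}

Assume (1). Every torsion $(\vphi,\hat G)$-module satisfies (S): use Lemma \ref{modt}(1) if $\mu_p\not\subset K$, and Proposition \ref{crit} if $e=p-1$. So Theorem \ref{A} gives (2).

Assume (2). With \cite[Theorem 3.1.3]{CL2}, it shows that the essential image of $\hat T$ in height $r$ is $\Repst$. Now (3) follows, since $\hat T$ is fully faithful on $\Max$ and has the same essential image there \cite[Theorem 1.2]{Oz1}.

Finally assume that (1) fails. Then $\mu_p\subset K$, so $p-1$ divides $e$ and $e\ge2(p-1)$. We show that (3) fails. Let $\zeta$ be a primitive $p$-th root of unity and $\varpi=\zeta-1$. Let $g$ act on $T=\Z_p[\zeta]/\varpi^{2r+1}$ by $\zeta^{c(g)}$. This is an action, because $c$ is a homomorphism modulo $p$. It is trivial on $G_\infty$, so $M=\mfS[1/u]\otimes_{\Z_p}T$. Consider the ideal
\[
\mfM=(u,\varpi)^{2r}\subset\mfS\otimes_{\Z_p}T.
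\]
We have $E\in(u^e,\varpi^{p-1})$, and hence $E(u,\varpi)^2\subset(u^p,\varpi)^2$. So $E^r\mfM\subset(u^p,\varpi)^{2r}=\vphi^*\mfM$, and $\mfM$ has height $r$. Moreover $\varpi\mfM\subset u\mfM$, and $g$ multiplies $u^{2r-i}\varpi^i$ by $q^{(2r-i)c(g)}\zeta^{c(g)}$. Thus $\mfM$ defines a $(\vphi,\hat G)$-module $\hat\mfM$ of height $r$.

Suppose that $\hat T(\hat\mfM)\in\Repst$. By \cite[Theorem 3.1.3]{CL2}, Lemma \ref{modt}(2) and Proposition \ref{crit}, $M$ contains a stratified lattice $\mfM'$ of height $r$. Being $\vphi$-stable, $\mfM'$ lies in $\mfS\otimes T$. Its image modulo $\varpi$ is $u^ak[\![u]\!]$ with $a(p-1)\le er$. Choose $m\in\mfM'$ with image $u^a$.

The orbits of elements of $\mfM'$ generate $\cB\otimes\mfM'$, by Nakayama's lemma over the local ring $\cB$. Each of them lies in $\zeta^c(\cB\otimes T)$. Hence the function $\zeta^{-c}m$ lies in $\cB\otimes T$. Its $2r$-th Mahler coefficient is a unit times $u^a\otimes\varpi^{2r}$, and it must lie in $\mft^{2r}A\otimes T$. Since $\mft$ is regular on $A\otimes T/\varpi^{2r}$, we get $u^a\in\mft^{2r}R$. So $a(p-1)\ge2er$, a contradiction.\qed

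\subsection{Proof of Corollary \ref{D}}

Give the $p$-adic completion of $\mathcal X$ its canonical log structure. Let $\Delta$ be its log prismatic complex of sheaves over $(\mfS,(E),\mathbb N\ni1\mapsto u)$. We use the following parts of \cite[Theorem 2]{KY}.
\begin{enumerate}
\item[(a)] The cohomology sheaves of $\Delta/E$ are twists of the sheaves of log differentials.
\item[(b)] Log prismatic cohomology commutes with base change of bounded pre-log prisms.
\item[(c)] Over a perfect log prism, inverting $E$ modulo $p^n$ and taking Frobenius invariants computes the Kummer \'etale cohomology of the generic fibre.
\item[(d)] Frobenius identifies $\vphi^*\Delta$ with $L\eta_E\Delta$.
\end{enumerate}
Put $C=R\Gamma(\mathcal X,\Delta/p^n)$ and $\mathfrak H=H^i(C)$. By (a), $\mathfrak H$ is finite over $\mfS$. By (a) and \cite[Lemma 5.16]{Bh}, $L\eta_E$ commutes with reduction of $\Delta$ modulo $p^n$. Then (d) and \cite[Lemma 6.9]{BMS} show that $E^i$ kills the cokernel of $\vphi^*\mathfrak H\to\mathfrak H$. So the quotient $\mfN$ of $\mathfrak H$ by its $u$-power torsion is a torsion Kisin module of height $i$.

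Give $A$ the pre-log structure $R\setminus\{0\}$ of Teichm\"uller lifts. By (b), $G$ acts on $\mathfrak H_A$, and $G_\infty$ fixes $\mathfrak H$. The generic fibre has trivial log structure. So (c) shows that $\mfN$ is a Kisin $G$-module with $T_*(\mfN)=H^i_{\text{\rm\'et}}(\mathcal X_{\bar K},\Z/p^n)$.

To verify (S) we use base change, as in \cite[Remark 1.1.10]{Ga} and \cite{Cou}. The ring $A/\mft$ is a $p$-torsion free $\delta$-ring in which $E$ is a unit times $p$ and $q=1$. With the monoid $(R\setminus\{0\})/\underline\varepsilon^{\Z_p}$ it is a bounded pre-log prism. The composites
\[
\mfS\to A\xrightarrow{\,g\,}A\to A/\mft
\]
are the same map of pre-log prisms for all $g$. Hence $(g-1)\mathfrak H$ lies in the kernel of $\mathfrak H_A\to H^i(C\otimes^LA/\mft)$, which is $\mft\mathfrak H_A$. So $\mfN$ satisfies (S), and Corollary \ref{lattices} applies.\qed

\subsection{Some remarks}

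\emph{Unbounded weights.} Proposition \ref{expand} gives a stratified lattice $\mfM$ for every torsion representation $T$. For large $j$, the lattice $u^j\mfM$ is also $\vphi$-stable, and it then has finite height. Applying Corollary \ref{lattices} to the dual of $T$ shows that $T\in\Repst$ for some $r$. So the three categories compared in the introduction of \cite{Oz1} coincide, which answers the other questions of \cite[\S5.7]{Oz1} affirmatively. For finite $k$ and $pT=0$, this also follows from the crystalline lifts of \cite{EG2}.

\emph{The excluded fields.} When condition (1) of Theorem \ref{B} fails, we do not describe the essential image of $\Max$ exactly, but we can bound it. For any torsion weak $(\vphi,\hat G)$-module of height $r$, Lemma \ref{modt}(1) shows that $W[\![u^{1/p^s}]\!]\otimes\mfM$ satisfies (S) over $K(\pi_s)$. Hence the restriction of $\hat T(\hat\mfM)$ to $K(\pi_s)$ is torsion semi-stable with weights in $[0,r]$.

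\begin{thebibliography}{BBM}
\bibitem[BBM]{BBM} P.~Berthelot, L.~Breen and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.
\bibitem[BR]{BR} L.~Berger and S.~Rozensztajn, Decompletion of cyclotomic perfectoid fields in positive characteristic, Ann. H. Lebesgue 5 (2022).
\bibitem[Bh]{Bh} B.~Bhatt, Specializing varieties and their cohomology from characteristic $0$ to characteristic $p$, Proc. Sympos. Pure Math. 97.2 (2018).
\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, Integral $p$-adic Hodge theory, Publ. Math. IH\'ES 128 (2018).
\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, Prisms and prismatic cohomology, Ann. of Math. 196 (2022).
\bibitem[Ca]{Ca} X.~Caruso, Repr\'esentations semi-stables de torsion dans le cas $er<p-1$, J. Reine Angew. Math. 594 (2006).
\bibitem[CL1]{CL1} X.~Caruso and T.~Liu, Quasi-semi-stable representations, Bull. Soc. Math. France 137 (2009).
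\bibitem[CL2]{CL2} X.~Caruso and T.~Liu, Some bounds for ramification of $p^n$-torsion semi-stable representations, J. Algebra 325 (2011).
\bibitem[Co]{Co} K.~Conrad, A $q$-analogue of Mahler expansions I, Adv. Math. 153 (2000).
\bibitem[\v{C}o]{Cou} P.~\v{C}oupek, Crystalline condition for $A_{\rm inf}$-cohomology and ramification bounds, arXiv:2108.03833.
\bibitem[DL]{DL} H.~Du and T.~Liu, A prismatic approach to $(\vphi,\hat G)$-modules and $F$-crystals, arXiv:2107.12240.
\bibitem[EG1]{EG1} M.~Emerton and T.~Gee, $p$-adic Hodge-theoretic properties of \'etale cohomology with mod $p$ coefficients, and the cohomology of Shimura varieties, arXiv:1203.4963.
\bibitem[EG2]{EG2} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\vphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, 2023.
\bibitem[Fo]{Fo} J.-M.~Fontaine, Le corps des p\'eriodes $p$-adiques, Ast\'erisque 223 (1994).
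\bibitem[Ga]{Ga} H.~Gao, Breuil--Kisin modules and integral $p$-adic Hodge theory, arXiv:1905.08555.
\bibitem[GLS]{GLS} T.~Gee, T.~Liu and D.~Savitt, The Buzzard--Diamond--Jarvis conjecture for unitary groups, J. Amer. Math. Soc. 27 (2014).
\bibitem[KY]{KY} T.~Koshikawa and Z.~Yao, Logarithmic prismatic cohomology II, arXiv:2306.00364.
\bibitem[Li1]{Li1} T.~Liu, Torsion $p$-adic Galois representations and a conjecture of Fontaine, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).
\bibitem[Li2]{Li2} T.~Liu, A note on lattices in semi-stable representations, Math. Ann. 346 (2010).
\bibitem[MW]{MW} Y.~Min and Y.~Wang, On the Hodge--Tate crystals over $\mathcal O_K$, arXiv:2112.10140.
\bibitem[Oz1]{Oz1} Y.~Ozeki, Torsion representations arising from $(\vphi,\hat G)$-modules, arXiv:1202.1858.
\bibitem[Oz2]{Oz2} Y.~Ozeki, Lattices in potentially semi-stable representations and weak $(\vphi,\hat G)$-modules, J. Th\'eor. Nombres Bordeaux 29 (2017).
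\end{thebibliography}

\end{document}
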